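\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the weak field asymptotics of the free energy density of the Edwards--Anderson spin glass on strips and on $\bbZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the ground state magnetization of the Edwards--Anderson model in a weak field $h$, on strips of any width, when the coupling density is of order $|J|^\mu$ at the origin, $\mu>-1$. This proves the formula predicted by Sepehrinia and Chalangari in an explicit range of parameters, and corrects it outside this range. For bounded densities we also obtain the amplitude and a universal scaling function of $T/h^{2/3}$. On $\bbZ^d$ we show that the magnetization is $O(h^{d/(d+2)})$, uniformly in the temperature $T$.
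\\[.3cm]\textbf{AMS subject classifications (2020 MSC):} 82B44, 82D30, 60K35
\\[.3cm]\textbf{Keywords:} spin glasses, Chen--Ma scaling, domain walls, critical exponents
\end{abstract}

\section{Introduction}

Let $\rho$ be an even probability density on $\mathbb R$ with a finite first moment. The edges $e=\{x,y\}$ of a lattice carry i.i.d.\ couplings $J_e$ with density $\rho$. For a finite box $\Lambda$, a configuration $\sigma\in\{-1,1\}^\Lambda$ and a field $h$, we write $\sigma_e=\sigma_x\sigma_y$ and
\[
H_h(\sigma):=\sum_{e\subset\Lambda}J_e\sigma_e+h\sum_{x\in\Lambda}\sigma_x .
\]
For a function $f$ on a finite set, let $\cS_Tf:=T\log\sum e^{f/T}$ if $T>0$, and $\cS_0f:=\max f$. The map $\cS_T$ is monotone and convex. The free energy density of the Edwards--Anderson (EA) model, and its gain due to the field, are
\[
F(T,h):=\lim_{\Lambda}\frac1{|\Lambda|}\bbE[\cS_TH_h],\qquad \Psi(T,h):=F(T,h)-F(T,0).
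\]
The limit exists by the usual additivity argument, and it also holds almost surely, without the expectation. The function $\Psi(T,\cdot)$ is even and convex. Its right derivative $m(T,h)$ is the magnetization.

Our lattices are $\bbZ^d$ and the \emph{tubes} $\bbZ\times G$, where $G$ is a finite connected graph with $W\ge2$ vertices. When $G$ is a path, the tube is the strip of width $W$. We call $\{n\}\times G$ a \emph{column} and its edges \emph{vertical}. The $W$ \emph{horizontal} edges between two consecutive columns form a \emph{layer}. Let $\kappa\ge3$ be the least number of edges leaving a non-empty finite subset of the tube; for strips, $\kappa=3$. On tubes we assume that $\rho$ is continuous almost everywhere, bounded outside every neighbourhood of $0$, and that
\[
\rho(y)\sim A|y|^\mu\quad\text{as }y\to0,\qquad\text{with }A>0,\ \mu>-1 .
\]
Gaussian and uniform laws correspond to $\mu=0$. We set $\nu:=\min\{1,W(\mu+1)\}$ and
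\[
w(h):=\begin{cases}h^{\nu/(\nu+2)}&\text{if }W(\mu+1)\ne1,\\ (h\log(1/h))^{1/3}&\text{if }W(\mu+1)=1.\end{cases}
\]
Finally, consider $\max H_0$ on the columns $0,\dots,N$, with all spins $+1$ in the first column, and either all spins $+1$ or all spins $-1$ in the last one. The absolute difference of the two values is the domain wall energy, which we denote by $2\Delta_N$.

Our goal is to describe $\Psi$ as $h\downarrow0$. On tubes, we first compare the model with a chain whose couplings are domain wall energies, and then we analyse this chain. On $\bbZ^d$, we compare the field with a Gaussian perturbation of the couplings. We write $f\asymp g$ when $f/g$ stays between two positive constants. The constants $c$ and $C$ may depend on $G$ and $\rho$, unless stated otherwise.

\begin{theo}[Tubes, exponent]\label{th:exp}
For every tube and every $\mu>-1$,
\[
\Psi(0,h)\asymp h\left(w(h)+h^{\kappa(\mu+1)}\right),\qquad\text{as }h\downarrow0 .
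\]
\end{theo}

\begin{theo}[Tubes, bounded density]\label{th:scal}
Assume that $\mu\ge0$. As $N\to\infty$, $N\Delta_N$ converges in distribution to an exponential law, whose rate we denote by $\zeta\in(0,\infty)$. Set $u:=(Wh^2/\zeta)^{1/3}$. If $h\downarrow0$ and $T/u\to\tau\in[0,\infty)$, then
\[
\Psi(T,h)\sim\frac{h^2}{u}\,\Phi(\tau).
\]
The function $\Phi$ is positive and continuous, and it depends neither on $G$ nor on $\rho$. It satisfies
\[
\Phi(0)=\Big(\frac34\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)},\qquad \Phi(\tau)\sim\frac1{2\tau}\quad\text{as }\tau\to\infty .
\]
\end{theo}

\begin{theo}[The lattice $\bbZ^d$]\label{th:Zd}
There is an absolute constant $C$ such that, for every $d\ge1$, every bounded $\rho$ and all $T,h\ge0$,
\[
\Psi(T,h)\le Cd\,h\,(\|\rho\|_\infty h)^{\frac d{d+2}} .
\]
\end{theo}

These results carry over to the magnetization.

\begin{cor}\label{cor}
On every tube, $m(0,h)\asymp w(h)+h^{\kappa(\mu+1)}$ as $h\downarrow0$. If $\mu\ge0$, then
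\begin{equation}\label{eq:amp}
m(0,h)\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac{16\,\zeta\,h}{9\,W}\Big)^{1/3}.
\end{equation}
On $\bbZ^d$, $m(T,h)\le Cd\,(\|\rho\|_\infty h)^{d/(d+2)}$ for all $T\ge0$, with an absolute constant $C$.
\end{cor}

\begin{proof}
For $\eta\in(0,1]$, convexity gives
\[
\Psi(T,h)-\Psi(T,h-\eta h)\le\eta h\,m(T,h)\le\Psi(T,h+\eta h)-\Psi(T,h).
\]
The first and third claims follow with $\eta=1$. For \eqref{eq:amp}, let $h\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

We now place these statements in the literature. For the single chain, Chen and Ma \cite{CM} predicted $m(0,h)\asymp h^{(\mu+1)/(\mu+3)}$. Gardner and Derrida \cite{GD} confirmed the exponent and computed the amplitude by a transfer matrix calculation; see also \cite{MG}. Putting $W=1$ and $\zeta=2A$ in \eqref{eq:amp} gives back their amplitude for $\mu=0$. A chain has no frustrated cycle, whereas a strip does.

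The closest work on strips is that of Sepehrinia and Chalangari \cite{SC}. From numerics and a heuristic count of flat domain walls, they predicted $m(0,h)\asymp h^{\nu/(\nu+2)}$. They also noted that closed domains might matter at large width. Corollary \ref{cor} settles their prediction. On a strip, their exponent is correct unless
\[
\mu+1<\min\Big\{\frac19,\frac{W-6}{3W}\Big\},
\]
which requires $W\ge7$. In that range the response is dominated by small droplets, and the exponent is $3(\mu+1)$. When $W(\mu+1)=1$ and $W\le9$, their power law acquires a logarithmic factor. We are not aware of an earlier proof of the exponent for any $W\ge2$, or of an earlier formula for the amplitude on strips.

Theorem \ref{th:scal} establishes on tubes the zero temperature scaling form of the droplet theory \cite{BM,FH}, together with the $1/N$ law that underlies aspect-ratio scaling \cite{CBM}. On $\bbZ^d$, when the stiffness exponent $\theta$ is negative, that theory predicts $m(0,h)\asymp h^{1/\delta}$ with $\delta=1-2\theta/d$. Theorem \ref{th:Zd} is the inequality $\delta\le1+2/d$, which corresponds to $\theta\ge-1$. We know of no earlier rigorous power law bound on $m(0,h)$ for $d\ge2$. The exponent in Theorem \ref{th:Zd} is attained for $d=1$. We do not expect it to be sharp for $d\ge2$: numerically, $\delta\approx1.30$ in the plane \cite{LM}.

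As for methods, Collin \cite{C} compares the random field Ising chain with a chain of rigid blocks and with a Brownian model. Sections \ref{sec:tube} and \ref{sec:chain} use comparisons of both kinds, with random blocks. We repeatedly use that the critical value of a coupling depends only on the other couplings, as in \cite{NS} and in the winner gap estimate of \cite{BV}. Section \ref{sec:Zd} rests on Talagrand's comparison theorem \cite{T}.

Since $\rho$ is even, a gauge transformation shows that $F$ is unchanged if $h\sum\sigma_x$ is replaced by $h\sum\varepsilon_x\sigma_x$, where the $\varepsilon_x$ are i.i.d.\ fair signs, independent of the couplings. \emph{From now on $H_h$ denotes this version.}

\section{Comparison of the partition function of a tube with that of a chain}\label{sec:tube}

A weak field can only create domain walls of small energy, and these are far apart. Between them, we expect the spins to follow a zero field ground state, along which the field energy is a simple random walk. We make this precise by cutting the tube at columns that behave as single spins.

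\subsection{Coarse-graining of the tube}

Fix $a>0$ so small that $\bbP[J_e>a]>0$ and $\rho(y)\asymp|y|^\mu$ on $[-a,a]$, and let $b:=a/(8W)$. A column of even index is \emph{rigid} if its vertical couplings all exceed $a$ and the couplings of its two adjacent layers all lie in $[-b,b]$. These events are independent and have the same probability $p\in(0,1)$. Suppose that $h\le a/(4W)$ and that $\sigma$ is not constant on a rigid column. Setting this column to $+1$ then increases $H_h$ by at least
\begin{equation}\label{eq:rigid}
2a-4Wb-2Wh\ge a .
\end{equation}

Let $0<n_0<n_1<\cdots$ be the positive indices of the rigid columns. The edges of \emph{block} $i$ are those of the layers between $n_{i-1}$ and $n_i$, and those of the columns strictly between. Its length is $\ell_i:=n_i-n_{i-1}$. The blocks are i.i.d., and $\ell_i/2$ is geometric. We drop the index for a generic block and set $\bar\ell:=\bbE[\ell]$. On $\{\ell=l\}$, the couplings of a block have the sub-probability density
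\begin{equation}\label{eq:law}
p_v\,\mathbf 1_{E_l}(J)\prod_e\rho(J_e).
\end{equation}
Here $p_v$ is the probability that all vertical couplings of a column exceed $a$. The event $E_l$ requires that the first and last layers have couplings in $[-b,b]$, and that no interior column is rigid.

A \emph{block configuration} $\omega$ assigns spins to the columns $n_{i-1},\dots,n_i$, with the first column equal to $+1$ and the last one equal to a constant $\sgn\omega$. There are at most $2^{W\ell_i}$ of them. Let $H^i(\omega):=\sum_eJ_e\omega_e$, where the sum runs over the edges of the block. Distinct configurations give distinct vectors $(\omega_e)_e$, so their energies are almost surely distinct. We denote by $\omega_i^*$ the maximizer of $H^i$, and by $\gamma_i$ the difference between its two largest values. The \emph{effective coupling} is
\[
K_i^T:=\tfrac12\left|\cS_T\big(H^i|_{\sgn\omega=1}\big)-\cS_T\big(H^i|_{\sgn\omega=-1}\big)\right|,\qquad K_i:=K_i^0 .
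\]
Let $M_i(\omega):=\sum_x\varepsilon_x\omega_x$, summed over the columns $n_{i-1},\dots,n_i-1$, and let $M_i:=M_i(\omega_i^*)$. Given the couplings, the $M_i$ are independent sums of $W\ell_i$ fair signs.

The \emph{effective chain} has spins $s_0,\dots,s_n\in\{-1,1\}$. We define
\[
R_n:=\cS_T\Big(\sum_{i=1}^n\big(K_i^Ts_{i-1}s_i+hM_is_{i-1}\big)\Big)-\cS_T\Big(\sum_{i=1}^nK_i^Ts_{i-1}s_i\Big)
\]
and its gain per site of the tube,
\[
\psi(T,h):=\frac1{W\bar\ell}\lim_{n\to\infty}\frac{\bbE[R_n]}n\ \ge0 .
\]

\subsection{The law of the small effective couplings}

For $k\ge2$ independent couplings, set $Q_k(x):=\sup_y\bbP[|J_1+\dots+J_k-y|\le x]$. Covering an interval by shorter ones gives
\begin{equation}\label{eq:cover}
Q_k(x)\le(1+x/z)\,Q_k(z),\qquad x,z>0 .
\end{equation}
Let $q_k(x)$ be $x^{k(\mu+1)}$, $x\log(1/x)$ or $x$, according to whether $k(\mu+1)$ is less than, equal to or greater than $1$. Then, as $x\downarrow0$,
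\begin{equation}\label{eq:Q}
Q_k(x)\asymp q_k(x)\asymp\bbP\Big[|J_1+\dots+J_k|\le x,\ \max_j|J_j|\le b\Big].
\end{equation}
Indeed, $\rho\mathbf 1_{[-b,b]}$ is comparable to $|y|^\mu\mathbf 1_{[-b,b]}(y)$. By induction, the $k$-fold convolution of this function is bounded away from the origin, and near the origin it is of order $|y|^{k(\mu+1)-1}$, $\log(1/|y|)$ or $1$ in the three cases. The rest of $\rho$ is bounded, and so is every convolution that involves it.

We write $k_0:=\min\{W,\kappa\}$.

\begin{lem}\label{lem:gap}
For all $l$ and all $x>0$,
\[
\bbP[\ell=l,\,K\le x]\le Ce^{-cl}Q_W(x),\qquad\bbP[\ell=l,\,\gamma\le x]\le Ce^{-cl}Q_{k_0}(x).
\]
Moreover, $\bbP[K\le x]\asymp q_W(x)$ as $x\downarrow0$.
\end{lem}

\begin{proof}
Two block configurations of opposite signs differ on a horizontal edge above each vertex of $G$, hence on at least $W$ edges. Two distinct configurations of the same sign differ on a finite set of interior sites, hence on at least $\kappa$ edges.

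Suppose that $\ell=l$ and $K\le x$. The maximizers of the two signs differ on some edges $e_1,\dots,e_W$. Let $\eta\in\{-1,1\}^W$ be the values of the positive one on these edges. There are at most $(Cl)^W$ choices for the edges and for $\eta$; we fix one. Let $y^\pm$ be the maximum of the energy of the \emph{other} edges, over the configurations of sign $\pm1$ with $(\omega_{e_j})_j=\pm\eta$. Then
\[
\Big|2\sum_j\eta_jJ_{e_j}+y^+-y^-\Big|\le2x ,
\]
and $y^\pm$ do not depend on the $J_{e_j}$. Furthermore, at least $l/2-1-W$ interior even columns have a rigidity event that does not involve the $J_{e_j}$, and none of them is rigid. We condition on all the other couplings and use \eqref{eq:law}. The probability of our fixed choice is at most $(1-p)^{l/2-1-W}Q_W(x)$, and the first bound follows. The second bound is proved in the same way, with the two best configurations and $k_0$ edges.

It remains to bound $\bbP[K\le x]$ from below. Consider the event that $\ell=2$ and that the vertical couplings of the middle column exceed $a$. By \eqref{eq:rigid}, the maximizers are constant on this column. So $K=\min\{|\Sigma_1|,|\Sigma_2|\}\le|\Sigma_1|$, where $\Sigma_1$ and $\Sigma_2$ are the sums of the couplings of the two layers. We conclude with \eqref{eq:Q}.
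\end{proof}

\begin{lem}\label{lem:lambda}
Assume that $\mu\ge0$. There is $\lambda\in(0,\infty)$ such that $\bbP[K\le x]\sim\lambda x$ as $x\downarrow0$. For every fixed $x>0$, we have $\bbP[K^T\le xT]\sim\lambda xT$ as $T\downarrow0$. Finally, $\bbP[K^T\le x]\le C(x+T)$ for all $x,T\ge0$.
\end{lem}

\begin{proof}
Here $\rho$ is bounded, so $Q_k(x)\le Cx$. Since $|K^T-K|\le TW\ell$, Lemma \ref{lem:gap} gives
\[
\bbP[\ell=l,\,K^T\le x]\le Ce^{-cl}(x+T).
\]
This proves the last claim. By dominated convergence, it also allows us to prove the two limits for each fixed $l$ separately. Positivity of $\lambda$ follows from Lemma \ref{lem:gap}.

Three distinct vertices of a cube are never collinear. Hence, for distinct $\omega,\omega',\omega''$, the linear forms $H(\omega)-H(\omega')$ and $H(\omega)-H(\omega'')$ in the couplings are linearly independent.

Fix $\omega,\omega'$ of opposite signs and let $L(J):=H(\omega)-H(\omega')$. Let $f(J)$ be the density \eqref{eq:law}, multiplied by the indicator that $\omega$ and $\omega'$ are the maximizers of their signs. The pair contributes $\int f\,\1{|L|\le2x}\dd J$ to $\bbP[\ell=l,K\le x]$. The discontinuities of $f$ lie in finitely many hyperplanes different from $\{L=0\}$, and in sets $\{J_e\in\mathcal N\}$ with $\mathcal N$ Lebesgue-null. As $L$ involves at least two couplings, $f$ is continuous at almost every point of $\{L=0\}$. Take $L$ as a coordinate in place of one coupling $J_e$ that it involves. The bound $f\le\|\rho\|_\infty\prod_{e'\ne e}\rho(J_{e'})$ and dominated convergence show that the contribution, divided by $x$, converges. Summing over the pairs gives $\bbP[\ell=l,K\le x]/x\to\lambda_l$ for some $\lambda_l$.

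Now fix $x$. Let $B$ be the event that some distinct $\omega,\omega',\omega''$ satisfy
\[
|H(\omega)-H(\omega')|\le2(x+Wl)T,\qquad|H(\omega)-H(\omega'')|\le\sqrt T .
\]
Linear independence and the boundedness of $\rho$ give $\bbP[\ell=l,B]=O(T^{3/2})$. Suppose that $B$ fails and that $\min\{K,K^T\}\le xT$. Then each of the two maximizers exceeds all other configurations of its sign by at least $\sqrt T$. Thus $|K^T-K|\le T2^{Wl}e^{-1/\sqrt T}=o(T)$, and so $\bbP[\ell=l,K^T\le xT]/T\to\lambda_lx$.
\end{proof}

\subsection{Comparison of the free energy densities}

\begin{lem}\label{lem:comp}
Let $0<h\le a/(8W)$, $T\ge0$ and $\epsilon\in(0,\frac12]$. Set $z:=T+h/\epsilon$ and $\mathcal R:=C\big(\epsilon zQ_{k_0}(z)+Te^{-a/T}\big)$, where the last term is $0$ if $T=0$. Then
\[
\Psi(T,h)\le\psi\Big(T,\frac h{1-\epsilon}\Big)+\mathcal R,\qquad\psi(T,h)\le\Psi\Big(T,\frac h{1-\epsilon}\Big)+\mathcal R .
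\]
\end{lem}

\begin{proof}
We work on the columns $n_0,\dots,n_n$, divide by $W\bar\ell n$, and let $n\to\infty$. The almost sure limit defining $\Psi$ may be taken along these random lengths. It also holds in $L^1$, because the gain is at most $h$ times the volume.

We first restrict to configurations that are constant on each rigid column. By \eqref{eq:rigid}, for fields up to $2h$, this changes $\cS_T$ by at most $T\log(1+2^We^{-a/T})$ per rigid column. This accounts for the last term of $\mathcal R$.

A restricted configuration is a sequence $(s_0,\omega_1,\dots,\omega_n)$, and its spin on column $n_i$ is $s_i=s_{i-1}\sgn\omega_i$. Up to a constant and to the field on the last column, its energy is $\mathcal H+h\mathcal M$, where
\[
\mathcal H:=\sum_iH^i(\omega_i),\qquad\mathcal M:=\sum_is_{i-1}M_i(\omega_i).
\]
Let $\mathcal M':=\sum_is_{i-1}M_i$. In $\cS_T(\mathcal H+h\mathcal M')$ we can sum over each $\omega_i$ given its sign. This leaves a chain with couplings $\pm K_i^T$, plus a term that does not depend on $h$. Removing the signs $\pm$ by a change of spins multiplies the $M_i$ by signs that depend only on the couplings. Therefore $\cS_T(\mathcal H+h\mathcal M')-\cS_T\mathcal H$ has the law of $R_n$.

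We have $|\mathcal M-\mathcal M'|\le\mathcal P:=2W\sum_i\ell_i\1{\omega_i\ne\omega_i^*}$. By monotonicity and convexity,
\[
\cS_T(\mathcal H+h\mathcal M)\le(1-\epsilon)\,\cS_T\Big(\mathcal H+\frac h{1-\epsilon}\mathcal M'\Big)+\epsilon\,\cS_T\Big(\mathcal H+\frac h\epsilon\mathcal P\Big),
\]
and the same holds with $\mathcal M$ and $\mathcal M'$ exchanged. The last term factorizes over the blocks. Let $\varphi(y):=T\log(1+e^{y/T})$, with $\varphi(y)=y_+$ if $T=0$. Since $\cS_T\mathcal H\ge\max\mathcal H$,
\[
\cS_T\Big(\mathcal H+\frac h\epsilon\mathcal P\Big)-\cS_T\mathcal H\le T\log2+\sum_{i=1}^n\varphi(2Wz\ell_i-\gamma_i).
\]
Finally, $\varphi'(y)\le\min\{1,e^{y/z}\}$. So Lemma \ref{lem:gap} and \eqref{eq:cover} yield
\[
\bbE[\varphi(2Wz\ell-\gamma)]=\sum_l\int_0^\infty\bbP[\ell=l,\gamma\le x]\,\varphi'(2Wzl-x)\dd x\le CzQ_{k_0}(z).\qedhere
\]
\end{proof}

\section{Weak field approximation of the effective chain}\label{sec:chain}

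Let $\lc_T(y):=T\log\cosh(y/T)$ for $T>0$, and $\lc_0(y):=|y|$. Let
\[
g^T_k(y):=\tfrac12\big(\lc_T(y+k)-\lc_T(y-k)\big),\qquad k\ge0 .
\]
This map is $1$-Lipschitz, it preserves signs, and $|g_k^T(y)|\le\min\{|y|,k\}$, with equality when $T=0$. We sum over $s_0,s_1,\dots$ in this order. This gives the classical transfer matrix recursion
\[
X_0:=0,\qquad Y_i:=X_{i-1}+hM_i,\qquad X_i:=g^T_{K_i^T}(Y_i),
\]
and the formula
\begin{equation}\label{eq:Rn}
R_n=\sum_{i=1}^n\big(\lc_T(Y_i)-\lc_T(X_{i-1})\big).
\end{equation}
The variable $X_{i-1}$ is independent of $(\ell_i,K_i^T,M_i)$, and $M_i$ is centered with variance $W\bar\ell$.

\subsection{Proof of Theorem \ref{th:exp}}

\begin{lem}\label{lem:order}
As $h\downarrow0$, $\psi(0,h)\asymp h\,w(h)$.
\end{lem}

\begin{proof}
Let $v>0$ and $q:=\bbP[K\le v]$. At $T=0$, formula \eqref{eq:Rn} reads $R_n=|X_n|+\sum_i(|Y_i|-K_i)_+$. Since $X_i^2=Y_i^2-(Y_i^2-K_i^2)_+$, we also have
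\[
\bbE[X_n^2]+\sum_{i=1}^n\bbE[(Y_i^2-K_i^2)_+]=nh^2W\bar\ell .
\]
The inequality $(|y|-k)_+\le v\1{k\le v}+(y^2-k^2)_+/v$ now gives
\[
\psi(0,h)\le C\,(vq+h^2/v).
\]

For the lower bound we follow the argument of \cite{CM}. Cut the chain at the bonds with $K_i\le v$, and give to all the spins of a piece the sign of its total field. Each cut costs at most $2v$. The pieces have geometric lengths of mean $1/q$, so the mean absolute value of the total field of a piece is at least $ch/\sqrt q$. Hence
\[
\psi(0,h)\ge ch\sqrt q-Cvq .
\]

Choose $v$ such that $v^2q_W(v)=c_1h^2$, with $c_1$ a small constant. By Lemma \ref{lem:gap}, both bounds are then of order $h^2/v\asymp h\,w(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
By \eqref{eq:Q}, $Q_{k_0}(h)\le Ch^{\kappa(\mu+1)}+o(w(h))$. Lemma \ref{lem:comp}, with $T=0$ and $\epsilon=\frac12$, and Lemma \ref{lem:order} give the upper bound. They also give
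\[
c\,h\,w(h)\le\Psi(0,h)+Ch^{1+\kappa(\mu+1)} .
\]
It is therefore enough to show that $\Psi(0,h)\ge ch^{1+\kappa(\mu+1)}$.

Let $D$ be a finite set with $\kappa$ outgoing edges. Take a periodic family of translates of $D$ such that no edge touches two of them. Start from a maximizer $\sigma^*$ of $H_0$, chosen independently of $\varepsilon$, so that its field energy has mean zero. Flip each translate whose outgoing couplings all satisfy $|J_e|\le h/(2\kappa)$ and on which $\sum\varepsilon_x\sigma_x^*\le-1$. A given translate is flipped with probability at least $ch^{\kappa(\mu+1)}$. Each flip increases $H_h$ by at least $2h-h=h$.
\end{proof}

\subsection{Proof of Theorem \ref{th:scal}}

In this subsection $\mu\ge0$. We set $\zeta:=\lambda/\bar\ell$ and $u:=(Wh^2/\zeta)^{1/3}$. We treat zero temperature first, using a test function built from the Airy function.

\begin{lem}\label{lem:airy}
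Let $\alpha:=-\Ai'(0)/\Ai(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$. As $h\downarrow0$,
\[
\psi(0,h)\sim2^{-2/3}\alpha\,h^2/u .
\]
\end{lem}

\begin{proof}
Let $\cA:=\Ai/\Ai(0)$, so that $\cA''(y)=y\cA(y)$. On $[0,\infty)$ this function is positive and decreasing, and it decays faster than exponentially, as do its derivatives. Put $r:=2^{1/3}/u$. This choice ensures that
\begin{equation}\label{eq:balance}
\tfrac12h^2W\bar\ell\,r=\lambda r^{-2}.
\end{equation}
Define $\phi(x):=\int_0^{|x|}\cA(ry)\dd y$ and $f(x):=|x|-\phi(x)$. The function $\phi$ is bounded. The function $f$ is $C^2$, and $f''(x)=-r\cA'(r|x|)$ is $Cr^2$-Lipschitz. We split the terms of \eqref{eq:Rn} as
\[
|Y_i|-|X_{i-1}|=\big[f(Y_i)-f(X_{i-1})\big]+\big[\phi(Y_i)-\phi(X_i)\big]+\big[\phi(X_i)-\phi(X_{i-1})\big].
\]
The third brackets telescope to a bounded quantity. We condition on $X_{i-1}=x$; all the errors below are uniform in $x$.

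By Taylor's formula and \eqref{eq:balance}, the first bracket has mean
\[
-\lambda r^{-2}\cA'(r|x|)+O(h^3r^2).
\]
The second bracket equals $\int_0^{|Y_i|}\1{K_i<y}\cA(ry)\dd y$. Replacing $|Y_i|$ by $|x|$ changes it by at most $hW\ell_i\,\cA(rK_i)$, whose mean is $O(h/r)$ by Lemma \ref{lem:gap}. Next, by Lemma \ref{lem:lambda} and dominated convergence,
\begin{align*}
\int_0^{|x|}\bbP[K<y]\,\cA(ry)\dd y&=\lambda\int_0^{|x|}y\,\cA(ry)\dd y+o(r^{-2})\\
&=\lambda r^{-2}\big(\cA'(r|x|)+\alpha\big)+o(r^{-2}).
\end{align*}
The terms that depend on $x$ cancel. Both $h^3r^2$ and $h/r$ are $O(h^{5/3})=o(r^{-2})$. Hence $W\bar\ell\,\psi(0,h)\sim\lambda\alpha r^{-2}$, and \eqref{eq:balance} gives the claim.
\end{proof}

At positive temperature we use a continuum model. Fix $\tau>0$. Take a standard Brownian motion and an independent Poisson process of unit intensity on $(0,\infty)^2$. For $t>0$, consider the process that starts at $0$, follows the Brownian increments, and jumps from $y$ to $g^\tau_k(y)$ at time $t'$ for each Poisson point $(t',k)$ with $k\le t$. Let $\xi_t$ be its value at time $t$.

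\begin{lem}\label{lem:Phi}
For $\tau>0$, the limit $\Phi(\tau):=\frac1{2\tau}\lim_{t\to\infty}\bbE[\sech^2(\xi_t/\tau)]$ exists. It is positive, and $2\tau\Phi(\tau)\to1$ as $\tau\to\infty$. If $h\downarrow0$ and $T/u\to\tau$, then $\psi(T,h)\sim\Phi(\tau)h^2/u$.
\end{lem}

\begin{proof}
We have $\lc_T''(y)=T^{-1}\sech^2(y/T)$ and $|\lc_T'''|\le CT^{-2}$. So \eqref{eq:Rn} gives
\begin{equation}\label{eq:sech}
\frac{\bbE[R_n]}{W\bar\ell\,n}=\frac{h^2}{2T}\cdot\frac1n\sum_{i=1}^n\bbE[\sech^2(X_{i-1}/T)]+O(h^{5/3}).
\end{equation}
Fix $t\ge1$ and let $N:=\lfloor t/(\lambda u)\rfloor$. We approximate $X_i$, for $i\ge N$, in three steps. Constants may depend on $\tau$.

First, restart the recursion from $0$ at step $i-N$. The result has the law of $X_N$. It differs from $X_i$ by at most $2\min_{i-N<j\le i}K_j^T$, because $g_k^T$ is $1$-Lipschitz with values in $[-k,k]$. By Lemma \ref{lem:lambda}, this minimum, divided by $u$, converges in law to an exponential variable of rate $t$.

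Second, in the recursion for $X_N$, replace $g^T_{K^T_j}$ by the identity whenever $K_j^T>tu$. Call the result $\widetilde X_N$. The explicit form of $g^T_k$ gives $|g_k^T(y)-y|\le\frac T2e^{-2(k-|y|)/T}$. Since these maps move points towards $0$ without crossing it, for $j\le N$ we have
\[
|Y_j|\le\Omega:=\max_{1\le j'\le j''\le N}\big|h(M_{j'}+\dots+M_{j''})\big| .
\]
Kolmogorov's inequality gives $\bbP[\Omega>tu/2]\le C/t$. On the complementary event, the Lipschitz property yields
\[
|X_N-\widetilde X_N|\le\frac T2\sum_{j\le N}e^{-K_j^T/T}\1{K_j^T>tu}.
\]
By the last bound of Lemma \ref{lem:lambda}, for small $h$ the right-hand side has mean at most $Cu\,t^2e^{-t/(2\tau)}$.

Third, $\widetilde X_N/u$ converges in law to $\xi_t$. Indeed, by Lemma \ref{lem:lambda}, the points $(j\lambda u,K_j^T/u)$ that lie in $[0,t]^2$ converge to a Poisson process of unit intensity. Given the couplings, the sums of $hM_j/u$ between the corresponding indices are independent sums of signs. The law of large numbers for the $\ell_j$, the central limit theorem and the relation $Nh^2W\bar\ell/u^2\to t$ show that they converge, jointly with the points, to the increments of an independent standard Brownian motion. Finally, $g_k^T(y)/u=g_{k/u}^{T/u}(y/u)$, which is continuous in its three arguments.

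The function $\sech^2$ is bounded and Lipschitz. The three steps therefore give
\[
\lim_{t\to\infty}\ \limsup_{h\downarrow0}\ \sup_{i\ge N}\Big|\bbE[\sech^2(X_i/T)]-\bbE[\sech^2(\xi_t/\tau)]\Big|=0 .
\]
Together with \eqref{eq:sech}, this shows that $u\psi(T,h)/h^2$ and $\frac1{2\tau}\bbE[\sech^2(\xi_t/\tau)]$ both converge, to the same limit.

Let $k_1$ be the smallest mark $k$ of a Poisson point with $t'\in[t-1,t]$. If $k_1\le t$, then $|\xi_t|$ is at most $k_1$ plus the oscillation of the Brownian motion on $[t-1,t]$. The law of this bound depends neither on $t$ nor on $\tau$. It follows that $\Phi(\tau)>0$ and that $2\tau\Phi(\tau)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scal}]
We begin with $\Delta_N$. By \eqref{eq:rigid}, the maximizers are constant on the rigid columns between $0$ and $N$. So $\Delta_N$ is the minimum of the $K_i$ of the complete blocks and of the analogous quantities for the two end pieces. The lengths of the end pieces are tight, and $\Delta_l>0$ almost surely for each $l$. Hence the end pieces contribute values that exceed $x/N$ with probability tending to $1$. There are $(1+o(1))N/\bar\ell$ complete blocks, so Lemma \ref{lem:lambda} gives $\bbP[N\Delta_N>x]\to e^{-\zeta x}$.

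We turn to $\Psi$. Apply Lemma \ref{lem:comp} with $\epsilon=h^{1/3}$. When $T=O(u)$, we have $z=O(h^{2/3})$ and $\mathcal R=O(h^{5/3})=o(h^2/u)$. Thus Lemma \ref{lem:Phi} gives the claim for $\tau>0$. Lemma \ref{lem:airy} gives it for $T=0$, with $\Phi(0):=2^{-2/3}\alpha$.

The case $T>0$, $\tau=0$ follows from the bound
\[
0\le F(T,h)-F(0,h)\le CT^2 ,
\]
which we now prove. The derivative $\partial_T\cS_TH_h$ is the Gibbs entropy. It is at most $\log2$ plus the sum of the entropies of the variables $\sigma_e$. The Gibbs mean of $\sigma_e$ is $\tanh((J_e-y)/T)$, where $y$ does not depend on $J_e$. Integrating over $J_e$ shows that the expected entropy of $\sigma_e$ is at most $C\|\rho\|_\infty T$, and the bound follows.

Finally, the convergence holds along every sequence with $T/u\to\tau$. A diagonal argument then shows that $\Phi$ is continuous on $[0,\infty)$.
\end{proof}

\section{Comparison of the external field with a Gaussian perturbation of the couplings}\label{sec:Zd}

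We now prove Theorem \ref{th:Zd}. Cut the lattice into cubes of side $L$. Flipping whole cubes can collect a field energy of order $hL^{-d/2}$ per site. Any other change breaks edges inside the cubes, and isoperimetry will let us treat it as a response to a change of the couplings.

Let $\Lambda$ be a box with $n$ sites that is a disjoint union of cubes $B$ of side $L$. Let $Z_\sigma:=\sum_{e\subset\Lambda}g_e\sigma_e$, where the $g_e$ are standard Gaussian variables, independent of each other and of everything else.

\begin{lem}\label{lem:pert}
For all $T,\eta\ge0$, we have $\bbE[\cS_T(H_0+\eta Z)]\le\bbE[\cS_TH_0]+d\,n\|\rho\|_\infty\eta^2$.
\end{lem}

\begin{proof}
We perturb the edges one at a time. As a function of a single coupling, $\cS_T$ is a convex $1$-Lipschitz function $\chi$. So $\chi''$ is a measure of mass at most $2$. The function $\omega_\eta(x):=\bbE[(x+\eta g_e)_+]-x_+$ is non-negative and has integral $\eta^2/2$. Therefore
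\[
\bbE[\chi(J_e+\eta g_e)-\chi(J_e)]=\iint\omega_\eta(x-y)\rho(x)\dd x\,\chi''(\mathrm dy)\le\|\rho\|_\infty\eta^2 .
\]
There are at most $dn$ edges.
\end{proof}

We use Talagrand's comparison theorem \cite[Theorem 2.10.11]{T} in the following form. Let $V$ and $Z'$ be centered processes on a finite set, with $Z'$ Gaussian. Suppose that
\[
\bbE\big[e^{t(V_\sigma-V_{\sigma'})}\big]\le\exp\Big(\tfrac{t^2}2\,\bbE[(Z'_\sigma-Z'_{\sigma'})^2]\Big)
\]
for all real $t$ and all $\sigma,\sigma'$. Then $\bbE[\max V]\le C_0\,\bbE[\max Z']$, where $C_0$ is an absolute constant. We will need to add a deterministic function to both processes. Exact statements of that kind are discussed in \cite{vH}; for our purpose a decomposition into level sets is enough.

\begin{lem}\label{lem:sub}
Let $U$ be a deterministic function on $\{-1,1\}^\Lambda$, and let $\eta:=C_0\sqrt L\,h$. Then
\[
\bbE\Big[\max_\sigma\Big(U(\sigma)+h\sum_x\varepsilon_x\sigma_x\Big)\Big]\le\bbE[\max(U+\eta Z)]+hnL^{-d/2}+o(n),
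\]
where the term $o(n)$ does not depend on $U$.
\end{lem}

\begin{proof}
Let $N_B(\sigma):=|\sum_{x\in B}\varepsilon_x\sigma_x|$. Its mean does not depend on $\sigma$ and is at most $L^{d/2}$. The centered process
\[
V_\sigma:=\sum_B\big(N_B(\sigma)-\bbE[N_B(\sigma)]\big)
\]
thus satisfies $\sum_x\varepsilon_x\sigma_x\le V_\sigma+nL^{-d/2}$.

Fix $\sigma,\sigma'$. Let $D$ be the set of sites where they differ, and $\partial D$ the set of edges of $\Lambda$ leaving $D$. Then $\bbE[(Z_\sigma-Z_{\sigma'})^2]=4|\partial D|$. The variables $N_B(\sigma)-N_B(\sigma')$ are independent for different cubes. They are symmetric, because the map $\varepsilon_x\mapsto\varepsilon_x\sigma_x\sigma'_x$ exchanges the two terms. Their absolute value is at most $|\sum_{x\in B}\varepsilon_x(\sigma_x\pm\sigma'_x)|$, for either choice of the sign. Hence
\[
\bbE\big[e^{t(N_B(\sigma)-N_B(\sigma'))}\big]=\bbE\big[\cosh\big(t(N_B(\sigma)-N_B(\sigma'))\big)\big]\le e^{2t^2\min\{|B\cap D|,\,|B\setminus D|\}}.
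\]

Join each ordered pair of sites of $B$ by the path that adjusts the coordinates one after the other. Each edge is used by at most $L^{d+1}/2$ pairs. The number of ordered pairs separated by $D$ is $2|B\cap D||B\setminus D|$, which is at least $L^d\min\{|B\cap D|,|B\setminus D|\}$. So this minimum is at most $L/2$ times the number of edges of $\partial D$ inside $B$. Consequently
\[
\bbE\big[e^{t(V_\sigma-V_{\sigma'})}\big]\le e^{t^2L|\partial D|}.
\]
Talagrand's theorem therefore applies with $Z'=\sqrt L\,Z$, on every set of configurations.

We may assume that $\max U=0$. For integers $j\ge0$, let $\Sigma_j:=\{U\ge-j\}$. Then
\[
-j+h\,\bbE\Big[\max_{\Sigma_j}V\Big]\le-j+\eta\,\bbE\Big[\max_{\Sigma_j}Z\Big]\le\bbE[\max(U+\eta Z)].
\]
Since $|V|\le n$, a maximizer of $U+hV$ satisfies $U\ge-2hn$. Thus
\[
\max(U+hV)\le1+\max_{0\le j\le\lceil2hn\rceil}\Big(-j+h\max_{\Sigma_j}V\Big).
\]
Changing one sign $\varepsilon_x$ changes $\max_{\Sigma_j}V$ by at most $2$. By the bounded differences inequality, exchanging the expectation with the maximum over $j$ costs at most $h\sqrt{2n\log(2hn+2)}=o(n)$.
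\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Zd}]
Let $(\mathcal E_\sigma)_\sigma$ be i.i.d.\ standard Gumbel variables, centered, and independent of everything else. Then $\bbE[\max(f+T\mathcal E)]=\cS_Tf$ for every deterministic $f$ and every $T\ge0$. Apply Lemma \ref{lem:sub} with $U=H_0+T\mathcal E$, conditionally on the couplings and on $\mathcal E$. Then average, apply Lemma \ref{lem:pert}, divide by $n$ and let $n\to\infty$. For every integer $L\ge1$, we obtain
\[
\Psi(T,h)\le hL^{-d/2}+C_0^2\,d\,\|\rho\|_\infty Lh^2 .
\]
If $0<\|\rho\|_\infty h\le1$, the choice $L=\lceil(\|\rho\|_\infty h)^{-2/(d+2)}\rceil$ gives the theorem. Otherwise the theorem follows from the trivial bound $\Psi(T,h)\le h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} R. Beier and B. V\"ocking, \emph{Typical properties of winners and losers in discrete optimization}, SIAM J. Comput. \textbf{35} (2006), 855--881.

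\bibitem{BM} A. J. Bray and M. A. Moore, \emph{Scaling theory of the ordered phase of spin glasses}, in Heidelberg Colloquium on Glassy Dynamics, Lecture Notes in Physics \textbf{275}, Springer, 121--153.

\bibitem{CBM} A. C. Carter, A. J. Bray and M. A. Moore, \emph{Aspect-ratio scaling and the stiffness exponent $\theta$ for Ising spin glasses}, Phys. Rev. Lett. \textbf{88} (2002), 077201.

\bibitem{CM} H.-H. Chen and S.-k. Ma, J. Stat. Phys. \textbf{29} (1982), 717.

\bibitem{C} O. Collin, \emph{On the large interaction asymptotics of the free energy density of the Ising chain with disordered centered external field}, arXiv preprint (2024).

\bibitem{FH} D. S. Fisher and D. A. Huse, \emph{Ordered phase of short-range Ising spin-glasses}, Phys. Rev. Lett. \textbf{56} (1986), 1601.

\bibitem{GD} E. Gardner and B. Derrida, \emph{Zero temperature magnetization of a one-dimensional spin glass}, J. Stat. Phys. \textbf{39} (1985), 367.

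\bibitem{vH} R. van Handel, \emph{On the subgaussian comparison theorem}, arXiv:2512.18588.

\bibitem{LM} F. Liers and O. C. Martin, \emph{Magnetic exponents of two-dimensional Ising spin glasses}, Phys. Rev. B \textbf{76} (2007), 060405.

\bibitem{MG} C. Monthus and T. Garel, \emph{Spin-glass chain in a magnetic field: influence of the disorder distribution on ground state properties and low-energy excitations}, Phys. Rev. B \textbf{71} (2005), 094436.

\bibitem{NS} C. M. Newman and D. L. Stein, \emph{Are there incongruent ground states in 2D Edwards--Anderson spin glasses?}, Comm. Math. Phys. \textbf{224} (2001), 205--218.

\bibitem{SC} R. Sepehrinia and F. Chalangari, \emph{Ground-state magnetization of the Ising spin glass: a recursive numerical method and Chen--Ma scaling}, arXiv:1803.09076.

\bibitem{T} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd edition, Springer, 2021.

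\end{thebibliography}

\end{document}
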